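# Linear-Time Interaction Estimation for Ultrahigh Dimensional Polynomial Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial regression of degree $d$ on $p$ covariates has about $p^d$ terms. We show that, for Gaussian covariates, interactions of every fixed order can be estimated without heredity at a cost linear in $p$. The procedure is a forward screening rule based on cumulative sums of the squared response. It satisfies an oracle inequality for every covariance matrix, unknown and possibly singular, and allows arbitrary heteroscedasticity under a fourth moment condition. When the eigenvalues of the covariance are bounded away from zero, it recovers interactions of fixed strength exactly from $O(\log p)$ observations, even if the lower order terms are dense. We also determine the statistical price of linear time. For well-conditioned designs, an interaction of size $a$ is found from about $M(a)\log p$ observations. Here $M(a)$ is $a^{-4}$ for constant error variance, $a^{-4d}$ for a polynomial variance function of degree $2d$, and $\exp\{\Theta(a^{-2})\}$ in general. None of these orders can be improved unless the light bulb problem has nearly linear time algorithms.

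**Keywords:** Computational lower bound; forward screening; heredity; high order interaction; support recovery.

## 1. INTRODUCTION

The effect of one covariate on an outcome often depends on the values of several others. Sparse models for such effects are cheap statistically, since the logarithm of the number of candidate terms of order $d$ is only about $d\log p$. They are expensive computationally, since the obvious methods visit every candidate. Wang, Jiang and Zhu (2019) proposed penalized interaction estimation (PIE), which treats $d=2$ without heredity at a cost of $O\{\min(n,p)p^2\}$ per iteration. They closed by asking for algorithms of minimal complexity for higher orders. This paper answers that question for Gaussian designs. For every fixed order, the cost can be linear in $p$, as it is for main effects.

### 1.1. Interaction Search and Variable Screening

Earlier ways of avoiding exhaustive search fall into three groups.

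The first group assumes heredity, so that interactions are sought only among variables with main effects (Hao and Zhang, 2014; Hao, Feng and Zhang, 2018). Pure interactions are then missed.

The second group accelerates the search by hashing, sketching or fast matrix multiplication (G. Valiant, 2015; Karppa, Kaski and Kohonen, 2018; Thanei, Meinshausen and Shah, 2018; Yang, Shen and Sanghavi, 2019). In general these methods remain superlinear for pairs, and their exponent grows with the order.

The third group, which is closest to this paper, screens variables rather than terms. Jiang and Liu (2014) add variables stepwise by comparing their residual variances across slices of the response. Fan, Kong, Li and Lv (2016) rank the correlations between $X_j^2$ and $Y^2$; see also Kong, Li, Fan and Lv (2017). These procedures are linear in $p$, but their theory *assumes* that the relevant variables are detectable by the screening statistic. Fan et al. verify this for quadratic models with identity or specially structured covariance.

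Andoni, Panigrahy, Valiant and Zhang (2014) prove that the squared response reveals sparse polynomials of any fixed degree. They need independent covariates with known marginals. Andoni, Dudeja, Hsu and Vodrahalli (2019) allow correlated Gaussian covariates, but only one noiseless monomial. Chen and Meka (2020) learn polynomials of a few Gaussian linear forms, using more than $p$ observations.

We take the idea of squaring the response from Andoni et al. (2014) and Fan et al. (2016). Forward screening with a cumulative covariance statistic was used by Zhou, Zhu, Xu and Li (2020). What we add is a proof that a detectable variable exists whenever anything important remains to be found, whatever the order, the covariance and the noise.

### 1.2. Polynomial Regression without Heredity

Let $\mathbf x=(X_1,\ldots,X_p)^{\mathsf T}$ with $p\ge2$. Throughout we assume
$$
\mathbf x\sim\mathcal N(\mathbf u,\boldsymbol\Sigma),\qquad E(Y\mid\mathbf x)=f(\mathbf x)=\sum_{|\gamma|\le d}\theta_\gamma(\mathbf x-\mathbf u)^\gamma,\qquad K^4=E(Y-EY)^4<\infty. \tag{1.1}
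$$
Here $\gamma$ is a multi-index and $d\ge1$ is fixed. The parameters $\mathbf u$, $\boldsymbol\Sigma$ and $\theta_\gamma$ are unknown. Our screening rule is invariant to the location and scale of each variable, so we take $\operatorname{var}(X_j)=1$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable, and $\tau^2=\operatorname{var}f(\mathbf x)$.

Two features of (1.1) work against marginal screening. The first is correlation. Suppose $(X_1,X_3)$ and $(X_2,X_4)$ are independent centered pairs, each with correlation $1/2$, and
$$Y=(X_1-X_3/2)(X_2-X_4/2)+\varepsilon$$
with independent noise. Then $X_3$ is active but independent of $Y$. The second is heteroscedasticity. The model leaves the error variance free, and it can cancel the variance pattern that an interaction creates.

### 1.3. Our Contributions

1. We give a screening rule that selects $k$ variables in $O(knp\log n)$ operations and does not use $d$. Least squares on the selected variables competes with every predictor whose gradient has bounded $\ell_1$ norm. This needs no condition beyond (1.1) (Theorems 1 and 2).

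2. Under a lower bound on the eigenvalues of $\boldsymbol\Sigma$, the procedure recovers all terms above any chosen order exactly, provided their coefficients are not too small. The terms of lower order may be dense. No heredity, irrepresentability or detectability condition is used (Theorem 3).

3. For three classes of noise, we show that the dependence of the sample size on the signal strength is optimal among nearly linear time procedures. This is conditional on the hardness of the light bulb problem (Theorem 4).

Section 2 presents the procedure and its properties. Section 3 gives the lower bounds, and Section 4 discusses limitations. Proofs are in the Appendix.

## 2. THE ESTIMATION PROCEDURE

### 2.1. The Rationale

For a linear form $W=\mathbf b^{\mathsf T}(\mathbf x-\mathbf u)$, define
$$
\kappa(W)=\sup_t\big|\operatorname{cov}\{(Y-EY)^2,\ I(W>t)\}\big|,\qquad D_Wf=\sum_{l=1}^p\operatorname{cov}(W,X_l)\,\partial_lf(\mathbf x).
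$$
The score $\kappa(W)$ involves only two variables and is easy to estimate. The derivative $D_Wf$ describes how the regression function changes with $W$, through interactions of all orders.

The two are linked by the growth of polynomials. Suppose $\kappa(W)$ is small. Then the second moment of $Y$ given $W=t$ stays bounded, on average, over a long range of $t$. Noise can only increase this moment, so $f$ also stays bounded there. A polynomial that is bounded on a long interval must be nearly flat close to the origin.

The length of the interval depends on the noise. We consider three nested conditions, each with its own modulus $\psi$.

- **(V1)** No condition beyond (1.1). Put $\psi(\delta)=K\{\log(1/\delta)\}^{-1/2}$.
- **(V2)** $\operatorname{var}(Y\mid\mathbf x)$ is a polynomial of degree at most $2d$. Put $\psi(\delta)=K\delta^{1/(2d)}$.
- **(V3)** $\operatorname{var}(Y\mid\mathbf x)$ is constant. Put $\psi(\delta)=K^{1/d}\tau^{1-1/d}\delta^{1/(2d)}$.

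Condition (V2) arises, for example, when a homoscedastic polynomial model has omitted Gaussian covariates, Gaussian measurement errors, or random coefficients independent of $\mathbf x$.

**Proposition 1.** *Assume (1.1) and one of (V1)–(V3). There are constants $c,C>0$, depending only on $d$, such that for every linear form $W$ and every $0<\delta\le c$,*
$$\kappa(W)\le K^2\delta\quad\Longrightarrow\quad\|D_Wf\|\le C\psi(\delta)\|W\|.$$

On the other hand, a Bessel inequality shows that few uncorrelated linear forms can have large scores (Lemma 2). So if we repeatedly select the covariate with the largest score and regress it out of the others, all scores must soon be small. At that point $f$ is nearly flat in the direction of every residual.

### 2.2. Interaction Estimation

We split a random sample of size $2n$ into halves. The first half, $\{(\mathbf x_i,Y_i)\}_{i=1}^n$, is used for screening. Put $Z_i=(Y_i-\bar Y)^2$, and for $\mathbf e\in\mathbb R^n$ define
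$$
\widehat\kappa(\mathbf e)=\sup_t\Big|n^{-1}\sum_{i=1}^n(Z_i-\bar Z)I(e_i>t)\Big|. \tag{2.1}
$$
Start from $T_0=\varnothing$. At step $t$, regress each covariate on an intercept and the covariates in $T_{t-1}$. Form $T_t$ by adding the covariate whose residual vector maximizes (2.1). Let $T$ be the set obtained after $k$ steps.

On the second half, let $\widehat f$ be a least squares fit of $Y$ over polynomials of degree at most $d$ in $\mathbf x_T$. This fit has at most $N=\binom{k+d}{d}$ coefficients. Let $\widehat\theta_\gamma$ be the coefficients of $\widehat f$ expanded about the mean of the second half. In particular, $\widehat\theta_\gamma=0$ if $\gamma$ involves a variable outside $T$.

### 2.3. Implementation

**Algorithm 1 (forward screening with the squared response).**

1. Set $T_0=\varnothing$, and let $\mathbf e_j$ be the centered $j$th column of the design.
2. For $t=1,\ldots,k$:
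   - If every $\mathbf e_j$ is zero, stop.
   - Among the nonzero $\mathbf e_j$, let $j_t$ maximize $\widehat\kappa(\mathbf e_j)$. Set $T_t=T_{t-1}\cup\{j_t\}$.
   - Let $\mathbf q$ be $\mathbf e_{j_t}$ scaled to unit length. Replace each $\mathbf e_j$ by $\mathbf e_j-(\mathbf q^{\mathsf T}\mathbf e_j)\mathbf q$.
3. Output the last set $T$.

Each score requires one sort and one cumulative sum. The algorithm therefore takes $O(knp\log n)$ operations and $O(np)$ memory. We will require $N^2=O(n)$, so the final fit takes $O(n^2)$ operations, whatever the value of $p$.

### 2.4. Asymptotic Properties

Some of the results use the following conditions.

- **(A1)** $\lambda_{\min}(\boldsymbol\Sigma)\ge c_0^{-1}$.
- **(A2)** $\lambda_{\max}(\boldsymbol\Sigma)\le c_0$.

For an arbitrary covariance matrix, put
$$\delta_n=k^{-1/2}+(k\log p/n)^{1/2}. \tag{2.2}$$
When both (A1) and (A2) hold, all statements below are also valid with
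$$\delta_n=k^{-1/2}+\{(\log p+k\log k)/n\}^{1/2}. \tag{2.3}$$

In each theorem we assume (1.1) and one of (V1)–(V3), and $\psi$ is the corresponding modulus. Fix $\alpha\in(0,1)$. The letters $c,C$ denote positive constants that depend only on $d$ and $\alpha$, and on $c_0$ when (A1) or (A2) is used.

For $A\subset\{1,\ldots,p\}$, write $U_{j|A}=X_j-E(X_j\mid\mathbf x_A)$ and $f_A=E(Y\mid\mathbf x_A)$. Let $\mathcal G$ be the class of continuously differentiable functions on $\mathbb R^p$ with polynomially bounded gradient. For $g\in\mathcal G$, put
$$|g|_1=\sum_{j=1}^p\|\partial_jg(\mathbf x)\|.$$
For polynomials of bounded degree, $|g|_1$ is at most a constant times the $\ell_1$ norm of the coefficients about $\mathbf u$.

**Theorem 1.** *Suppose $\delta_n\le c$. With probability at least $1-\alpha$, one of the sets $A=T_t$ visited by Algorithm 1 satisfies*

*(i) $\max_{j\le p}\|D_{U_{j|A}}f\|\le C\psi(\delta_n)$;*

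*(ii) $|E\{(Y-f_A)g(\mathbf x)\}|\le C\psi(\delta_n)|g|_1$ for every $g\in\mathcal G$.*

Thus the residual $Y-f_A$ is nearly uncorrelated with every candidate interaction, although the algorithm has evaluated none of them.

**Theorem 2.** *Suppose $\delta_n\le c$ and $N^2\le cn$. With probability at least $1-\alpha$,*
$$
\|\widehat f-f\|^2\le\inf_{g\in\mathcal G}\big\{\|g-f\|^2+C\psi(\delta_n)|g|_1\big\}+CK^2N/n .
$$

Theorem 2 places no restriction on $\boldsymbol\Sigma$ or on the sparsity of $f$. Take $k$ of order $\min\{(n/\log p)^{1/2},n^{1/(3d)}\}$. If $K$ and $|f|_1$ are bounded, then $\widehat f$ is consistent whenever $\log p=o(n)$. This holds uniformly over all covariance matrices and all forms of heteroscedasticity.

For support recovery, fix $1\le r\le d$ and define
$$\mathcal M_r=\{\gamma:|\gamma|\ge r,\ \theta_\gamma\ne0\},\qquad a=\min_{\gamma\in\mathcal M_r}|\theta_\gamma|.$$
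We suppose $\mathcal M_r$ is nonempty, and let $\mathcal S_r$ be the set of variables that occur in it. The choice $r=2$ targets all interactions and leaves the main effects unrestricted.

**Theorem 3.** *Assume (A1), $\delta_n\le c$ and $a\ge C\psi(\delta_n)$. With probability at least $1-\alpha$, the following hold.*

*(i) $\mathcal S_r\subset T$.*

*(ii) If $N^2\le cn$, then $\max_{|\gamma|\ge r}|\widehat\theta_\gamma-\theta_\gamma|\le CKNn^{-1/2}$.*

*(iii) If in addition $CKNn^{-1/2}<\lambda\le a/2$, then $\{\gamma:|\gamma|\ge r,\ |\widehat\theta_\gamma|>\lambda\}=\mathcal M_r$.*

To express Theorem 3 as a sample size, define
$$
M=\begin{cases}\exp(CK^2/a^2)&\text{under (V1)},\\ (K/a)^{4d}&\text{under (V2)},\\ (K/a)^4(\tau/a)^{4d-4}&\text{under (V3)}.\end{cases} \tag{2.4}
$$
The signal condition holds once $\delta_n^{-2}\ge CM$. Let $k$ be a large constant multiple of $M$. By (2.3), exact recovery under (A1) and (A2) holds when
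$$n\ge C(M\log p+M^{2d+1}). \tag{2.5}$$
The second term does not involve $p$. Without (A2), the same conclusion holds with $M^2\log p$ as the first term.

### 2.5. Connections to Penalized Interaction Estimation

PIE starts from an estimate of the $p\times p$ matrix
$$\boldsymbol\Lambda=E\{(Y-EY)(\mathbf x-\mathbf u)(\mathbf x-\mathbf u)^{\mathsf T}\}.$$
Its analogue of order $d$ has $p^d$ entries. Applying Theorem 1(ii) to monomials shows that replacing $Y$ by $f_A$ changes each entry by only $O\{\psi(\delta_n)\}$. Up to that error, the whole array is generated by a regression on at most $k$ covariates.

Like PIE, our procedure tolerates dense main effects. Unlike PIE, it needs no irrepresentability condition and no exponential moment of $Y$. PIE covers some non-Gaussian designs, however, and an exhaustive search can detect weaker signals. The next section shows that this loss in signal strength is inherent in linear time.

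## 3. COMPUTATIONAL LIMITS

We use the light bulb problem of L. Valiant (1988), in its two-list form. Let $p$ be even, and let $i\le p/2<j$ be hidden indices. An algorithm may request any number of independent vectors $\boldsymbol\xi\in\{-1,1\}^p$, at cost $p$ each. The coordinates are uniform signs. They are independent, except that $E\xi_i\xi_j=\rho$. The task is to find $(i,j)$.

Hashing solves this problem with an exponent near one when $\rho$ is near one. For every fixed $\rho$, Karppa et al. (2018) attain the exponent $2\omega/3$, where $\omega$ is the exponent of matrix multiplication. The bound $\omega\le9/4$ (OpenAI, 2026) gives $3/2$, and even $\omega=2$ would give $4/3$. We use only the following hypothesis.

**(LB)** For some $\rho\in(0,1)$ and $\nu_0>0$, no randomized algorithm solves the problem for all large $p$ with probability at least $3/4$ in time $O(p^{1+\nu_0})$.

We count real arithmetic operations and draws from explicit univariate densities at unit cost. Define
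$$M_0(a)=\exp\{1/(4a^2)\},\qquad a^{-4d},\qquad a^{-4}$$
under (V1), (V2) and (V3), respectively.

**Theorem 4.** *Fix $d\ge2$ and $\rho,\nu\in(0,1)$. There are constants $a_0,c,C>0$, depending only on these, with the following property. For each of (V1)–(V3) and each $0<a\le a_0$, there are models $P_{ij}$, $i\le p/2<j$, that satisfy this noise condition and*
$$\mathbf x\sim\mathcal N(\mathbf 0,\mathbf I_p),\qquad f(\mathbf x)=aX_iX_j,\qquad 1/2\le K\le C.$$
*Suppose a procedure uses $n\le cM_0(a)\log p$ observations and runs in time $\mathcal T$. Suppose it returns at most $p^{1/2}$ variables, and that under each $P_{ij}$ these include $i$ and $j$ with probability at least $1/2$. Then, for large $p$, the light bulb problem with correlation $\rho$ can be solved with probability at least $3/4$ in time*
$$O\big[p^\nu\{\mathcal T+np\log(1/a)+p\log p\}\big].$$

Take $\nu<\nu_0$, and let $n$ and $1/a$ be $p^{o(1)}$. Under (LB), a procedure running in time $p^{1+o(1)}$ then cannot succeed with $n\le cM_0(a)\log p$, even at screening.

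In these models $K\asymp1$ and $\tau=a$. Hence the coefficient of $\log p$ in (2.5) is optimal up to a constant factor under (V2), and under (V3) when $\tau/a$ is bounded. Under (V1) it is optimal up to the constant in the exponent.

## 4. DISCUSSION

For Gaussian covariates, neither heredity nor a search over interaction terms is needed in polynomial regression. One screening rule serves all orders and all three noise classes, and it never estimates the full covariance matrix.

The results have several limits. The degree is fixed, and we have not optimized the dependence of the constants on it. The upper and lower bounds match when the first term of (2.5) dominates. Under (V2) and (V3) they leave a gap for ill-conditioned designs or small $\log p$. The lower bounds depend on (LB), and we report no numerical experiments.

Normality is used in an essential way, and some restriction on the design is unavoidable under (LB). To see this, multiply the second half of a light bulb vector by an independent sign $Y$. The result has independent binary covariates and $E(Y\mid\mathbf x)=\rho X_iX_j$. It remains open which dependent non-Gaussian designs admit guarantees like those above.

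## Appendix

In Appendices A–E we normalize so that $\mathbf u=\mathbf 0$, $EY=0$ and $K=1$. Then $\tau$, $EY^2$ and $\operatorname{var}(Y^2)$ are at most one. Let $\mathcal L(B)$ be the linear span of $\{X_l:l\in B\}$. For a linear form $W$, the quantities $\widehat\kappa(W)$ and $\widehat{\operatorname{var}}(W)$ are computed from its values on the first half of the sample. Population quantities of a data-dependent form treat its coefficients as fixed.

### Appendix A: Some Useful Lemmas

**Lemma 1.** *Let $q$ be a polynomial in $\mathbf x$ of degree at most $d$. Then*

*(a) $\|D_Wq\|^2\le d\,\|W\|^2\operatorname{var}(q)$;*

*(b) $(Eq^4)^{1/4}\le3^{d/2}\|q\|$;*

*(c) under (A1), $\|\partial^\gamma q\|\le(c_0d)^{|\gamma|/2}\|q\|$.*

*Proof.* Write $\mathbf x=\boldsymbol\Sigma^{1/2}\mathbf z$ with $\mathbf z$ standard normal. The Hermite expansion in $\mathbf z$ gives
$$E(\nabla q^{\mathsf T}\boldsymbol\Sigma\nabla q)\le d\operatorname{var}(q).$$
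Part (a) follows from the Cauchy–Schwarz inequality. Under (A1), the same bound gives $\|\partial_lq\|^2\le c_0d\|q\|^2$, and iterating proves (c). Part (b) is Gaussian hypercontractivity (Janson, 1997, Theorem 5.10). ∎

**Lemma 2.** *If $W_1,\ldots,W_m$ are nonzero linear forms with correlation matrix $\boldsymbol\Xi$, then $\sum_i\kappa(W_i)^2\le\lambda_{\max}(\boldsymbol\Xi)$.*

*Proof.* Scores are scale invariant, so take $\|W_i\|=1$. Put $\lambda=\lambda_{\max}(\boldsymbol\Xi)$ and fix thresholds $t_i$. In orthonormal Hermite polynomials,
$$h_i:=I(W_i>t_i)-\operatorname{pr}(W_i>t_i)=\sum_{s\ge1}b_{is}H_s(W_i),\qquad\sum_sb_{is}^2\le1.$$
By the Schur product theorem, the entrywise powers of $\boldsymbol\Xi$ satisfy
$$\lambda\mathbf I-\boldsymbol\Xi^{\circ s}=(\lambda\mathbf I-\boldsymbol\Xi)\circ\boldsymbol\Xi^{\circ(s-1)}\succeq0.$$
Hence, for any real $v_i$,
$$
\operatorname{var}\Big(\sum_iv_ih_i\Big)=\sum_{s\ge1}\sum_{i,l}v_ib_{is}v_lb_{ls}\Xi_{il}^s\le\lambda\sum_iv_i^2.
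$$
Take $v_i=\operatorname{cov}(Y^2,h_i)$. Then
$$\sum_iv_i^2=\operatorname{cov}\Big(Y^2,\sum_iv_ih_i\Big)\le\Big(\lambda\sum_iv_i^2\Big)^{1/2}.$$
Taking the supremum over the thresholds proves the lemma. ∎

**Lemma 3.** *Let $\mathcal B$ be a nonrandom family of at most $e^h$ sets, each of size at most $k$, where $k\le h\le n$. Put $\eta=C_1(h/n)^{1/2}$, with $C_1$ sufficiently large and depending only on $\alpha$. With probability at least $1-\alpha$, for all $B\in\mathcal B$ and $W\in\mathcal L(B)$,*
$$
|\widehat\kappa(W)-\kappa(W)|\le\eta,\qquad|\widehat{\operatorname{var}}(W)-\|W\|^2|\le\eta\|W\|^2. \tag{A.1}
$$

*Proof.* Let $\mathcal H$ be the class of all events $\{W>t\}$ with $W$ as in the statement. Halfspaces in $\mathbb R^k$ have VC dimension $k+1$. If $\mathcal H$ shatters $m>k$ points, Sauer's lemma gives
$$2^m\le e^h\{em/(k+1)\}^{k+1}.$$
So $\mathcal H$ has VC dimension $O(h)$.

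Let $P_n$ be the empirical measure. For fixed $\phi\ge0$, the maximal inequality for VC classes (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1) gives
$$E\sup_{H\in\mathcal H}|(P_n-P)(\phi I_H)|\le C\|\phi\|(h/n)^{1/2}.$$
We use it with $\phi=Y^2$ and $\phi=1$ in the identity
$$
\widehat{\operatorname{cov}}(Y^2,I_H)-\operatorname{cov}(Y^2,I_H)=(P_n-P)(Y^2I_H)-P_n(H)\,(P_n-P)Y^2-EY^2\,(P_n-P)I_H.
$$
The middle term is bounded by $|(P_n-P)Y^2|$, whose mean is at most $n^{-1/2}$. Replacing $Y_i^2$ by $Z_i$ changes the sample covariance by at most $2|\bar Y|(P_nY^2)^{1/2}$, whose mean is at most $2n^{-1/2}$. Markov's inequality gives the first bound with probability at least $1-\alpha/2$.

For the second bound, take an orthonormal basis of $\mathcal L(B)$. In this basis, $n$ times the sample covariance is a standard Wishart matrix with $n-1$ degrees of freedom. With probability at least $1-2e^{-s}$, the sample covariance is within
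$$C\big[\{(k+s)/n\}^{1/2}+(k+s)/n\big]$$
of the identity in operator norm (Vershynin, 2018, Theorem 4.6.1). Take $s=h+\log(4/\alpha)$ and apply a union bound over $\mathcal B$. ∎

Let $\widehat U_{j|A}$ be $X_j$ minus the linear part of its sample regression on an intercept and $\mathbf x_A$. Up to an additive constant, its sample values are the residual vector in Algorithm 1.

**Lemma 4.** *If (A.1) holds on $\mathcal L(A\cup\{j\})$ with $\eta\le1/4$, then $\|\widehat U_{j|A}-U_{j|A}\|\le2\eta\|U_{j|A}\|$.*

*Proof.* Drop the subscripts and put $\Delta=\widehat U-U\in\mathcal L(A)$. Then $\widehat{\operatorname{cov}}(\widehat U,\Delta)=0$ and $\operatorname{cov}(U,\Delta)=0$. By (A.1), the symmetric bilinear form $\widehat{\operatorname{cov}}-\operatorname{cov}$ has norm at most $\eta$. Therefore
$$(1-\eta)\|\Delta\|^2\le\widehat{\operatorname{var}}(\Delta)=-\widehat{\operatorname{cov}}(U,\Delta)\le\eta\|U\|\|\Delta\|.\qquad∎$$

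### Appendix B: Proof of Proposition 1

Take $\|W\|=1$. Write $\mathbf x=W\mathbf v+\mathbf x_\perp$, where $\mathbf v=\operatorname{cov}(\mathbf x,W)$ and $\mathbf x_\perp$ is independent of $W$. Put
$$F(t)=f(t\mathbf v+\mathbf x_\perp)=\sum_{m=0}^dF_mt^m,\qquad G(t)=EF(t)^2,\qquad V(t)=E(Y^2\mid W=t).$$
Then $D_Wf=F'(W)$. Jensen's inequality gives $G\le V$ almost everywhere.

By equivalence of norms on polynomials of degree at most $d$, and rescaling,
$$\sum_mF_m^2R^{2m}\le CR^{-1}\int_0^RF(t)^2\,dt.$$
The coefficients $F_m$ are independent of $W$. So for $R\ge1$,
$$
\|D_Wf\|^2\le C\sum_{m\ge1}EF_m^2\le CR^{-3}\int_0^RG(t)\,dt. \tag{B.1}
$$

*Case (V1).* Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. Take $R=\{\log(1/\delta)\}^{1/2}$. For small $\delta$ we have $R\ge1$ and $\bar\Phi(R)\ge\delta$. For $0\le t\le R$,
$$\int_t^\infty G\varphi\le E\{Y^2I(W>t)\}\le\bar\Phi(t)+\delta\le2\bar\Phi(t)\le C\varphi(t)/(1+t).$$
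On the interval $J_t=[t,\,t+1/(1+t)]$ we have $\varphi\ge e^{-3/2}\varphi(t)$. Hence $\int_{J_t}G\le C|J_t|$. Covering $[0,R]$ by consecutive intervals of this form gives $\int_0^RG\le C(R+1)$. Now (B.1) gives $\|D_Wf\|\le C/R$.

*Case (V2).* Here $V$ is a polynomial of degree at most $2d$. On such polynomials, the map
$$q\mapsto\sup_t\Big|\int_t^\infty q\varphi\Big|$$
is a norm. Its value at $V-EY^2$ is $\kappa(W)$. Equivalence of norms therefore gives
$$|V(t)-EY^2|\le C\delta(1+|t|)^{2d}\qquad\text{for all }t. \tag{B.2}$$
With $R=\delta^{-1/(2d)}$, we get $G\le V\le C$ on $[0,R]$. Apply (B.1).

*Case (V3).* Now $V-EY^2=G-\tau^2$, and (B.2) still holds. If $\tau^2\ge\delta$, take $R=(\tau^2/\delta)^{1/(2d)}$. Then $G\le C\tau^2$ on $[0,R]$, and (B.1) gives $\|D_Wf\|\le C\tau/R=C\psi(\delta)$. If $\tau^2<\delta$, Lemma 1(a) gives $\|D_Wf\|\le d^{1/2}\tau\le d^{1/2}\psi(\delta)$. ∎

### Appendix C: Proof of Theorem 1

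We first find a visited set $A$ such that, for every $j$, (A.1) holds on $\mathcal L(A\cup\{j\})$ and
$$\kappa(\widehat U_{j|A})\le C\delta_n. \tag{C.1}$$
In both uses of Lemma 3 below, $\eta\le C\delta_n$. Taking $c$ small ensures that $k\le h\le n$ and $\eta\le1/4$.

*Step 1: arbitrary covariance.* Apply Lemma 3 to all sets of size at most $k$, with $h=k\log(p+1)$.

If the algorithm stops early, every residual form has sample variance zero. By (A.1) these forms vanish, so (C.1) holds.

Otherwise, the selected forms $W_t=\widehat U_{j_t|T_{t-1}}$ lie in $\mathcal L(T_k)$ and are uncorrelated in the sample. By (A.1), their population correlation matrix has largest eigenvalue at most $(1+\eta)/(1-\eta)\le2$. Lemma 2 gives a step $t$ with $\kappa(W_t)\le(2/k)^{1/2}$. Since $j_t$ maximizes the sample score,
$$\kappa(\widehat U_{j|T_{t-1}})\le(2/k)^{1/2}+2\eta\qquad\text{for all }j.$$
This proves (C.1) for the choice (2.2).

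*Step 2: bounded eigenvalues.* Assume (A1) and (A2). We show that only a small nonrandom family of sets need be considered. Let $\eta$ be the value in Lemma 3 for $h=\log p+k\log k$, and put $\delta_0=2c_0k^{-1/2}+4\eta$.

Call $j\notin A$ *visible from $A$* if some $W\in\mathcal L(A\cup\{j\})$ satisfies
$$\|W-U_{j|A}\|\le2\eta\|U_{j|A}\|,\qquad\kappa(W)>\delta_0.$$
This definition does not involve the data.

Suppose $m\ge1$ indices are visible from $A$, with witnesses $W_j$. The covariance matrix of $(U_{j|A})_{j\notin A}$ is a Schur complement of $\boldsymbol\Sigma$, so its eigenvalues lie in $[c_0^{-1},c_0]$. The corresponding correlation matrix has norm at most $c_0^2$. For any unit vector $(v_j)$,
$$\Big\|\sum_jv_jW_j/\|U_{j|A}\|\Big\|\le c_0+2\eta m^{1/2}.$$
Also $\|W_j\|\ge\|U_{j|A}\|/2$. Lemma 2 therefore gives $m^{1/2}\delta_0<2c_0+4\eta m^{1/2}$, which means $m<k$.

Let $\mathcal A$ consist of the sets obtained from $\varnothing$ by at most $k-1$ successive additions of a visible index. Then $|\mathcal A|\le k^k$. Apply Lemma 3 to
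$$\mathcal B=\{A\cup\{j\}:A\in\mathcal A,\ j\le p\}.$$

Suppose some selected index $j_t$ is not visible from $T_{t-1}$, and take the first such $t$. Then $T_{t-1}\in\mathcal A$. By Lemma 4 and the definition of visibility, $\kappa(\widehat U_{j_t|T_{t-1}})\le\delta_0$. All scores at that step are therefore at most $\delta_0+2\eta$.

If instead every selected index is visible, all the sets used in Step 1 belong to $\mathcal B$, and that argument applies. In either case (C.1) holds for the choice (2.3).

*Step 3: proof of (i).* We have $\|U_{j|A}\|\le1$, and $D_Wf$ is linear in $W$. Proposition 1, Lemma 4 and Lemma 1(a) give
$$
\|D_{U_{j|A}}f\|\le\|D_{\widehat U_{j|A}}f\|+2d^{1/2}\tau\eta\le C\psi(C\delta_n)+C\tau\delta_n\le C\psi(\delta_n).
$$
The last inequality holds for each of the three moduli, because $\tau\le1$ and $\delta_n\le c$.

*Step 4: proof of (ii).* Write $\mathbf x=\mathbf m+\mathbf w$, where $\mathbf m=E(\mathbf x\mid\mathbf x_A)$ and $\mathbf w\sim\mathcal N(\mathbf 0,\mathbf C)$ is independent of $\mathbf x_A$. Then $(\mathbf C\nabla f)_j=D_{U_{j|A}}f$.

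Let $\mathbf w'$ be an independent copy of $\mathbf w$, and put $\mathbf x^{(s)}=\mathbf m+s\mathbf w+(1-s^2)^{1/2}\mathbf w'$. The classical Gaussian covariance identity, applied given $\mathbf x_A$, reads
$$
E\{(f-f_A)g\}=\int_0^1E\big\{\nabla f(\mathbf x)^{\mathsf T}\mathbf C\,\nabla g(\mathbf x^{(s)})\big\}\,ds.
$$
Indeed, the Hermite components of order $l\ge1$ in $\mathbf w$ contribute $ls^{l-1}$ times their inner product to the integrand.

Each $\mathbf x^{(s)}$ has the law of $\mathbf x$. So the right side is at most $\sum_j\|D_{U_{j|A}}f\|\,\|\partial_jg\|$ in absolute value. Since $E(Y\mid\mathbf x)=f$, part (ii) follows from (i). ∎

### Appendix D: Proof of Theorem 2

Work on the event of Theorem 1, with $\alpha/2$ in place of $\alpha$. Put $q=f-f_A$. For $g\in\mathcal G$,
$$\|q\|^2=E(qf)\le\|q\|\,\|f-g\|+|E(qg)|\le\tfrac12\|q\|^2+\tfrac12\|f-g\|^2+C\psi(\delta_n)|g|_1.$$
Since $A\subset T$,
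$$\|f-f_T\|^2\le\|f-f_A\|^2\le\|f-g\|^2+C\psi(\delta_n)|g|_1. \tag{D.1}$$

Now condition on the first half of the sample. By normality, $f_T$ is a polynomial of degree at most $d$ in $\mathbf x_T$. Let $\boldsymbol\phi$ be a vector of at most $N$ functions forming an $L^2$-orthonormal basis of these polynomials. Let $P_n'$ be the empirical measure of the second half.

We have $E\{\boldsymbol\phi(Y-f_T)\}=\mathbf 0$ and $E(Y-f_T)^4\le16$. Lemma 1(b) therefore gives
$$
E\big|P_n'\boldsymbol\phi\boldsymbol\phi^{\mathsf T}-\mathbf I\big|_F^2\le9^dN^2/n,\qquad E\big|P_n'\{\boldsymbol\phi(Y-f_T)\}\big|_2^2\le4\cdot3^dN/n.
$$
Apply Markov's inequality and $N^2\le cn$. With probability at least $1-\alpha/2$, the sample Gram matrix is at least $\mathbf I/2$ and the normal equations give
$$\|\widehat f-f_T\|^2\le CN/n. \tag{D.2}$$
The functions $\widehat f-f_T$ and $f-f_T$ are orthogonal. Adding (D.1) and (D.2) completes the proof. ∎

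### Appendix E: Proof of Theorem 3

We use Theorem 1 and (D.2), each with failure probability $\alpha/3$.

*Part (i).* Let $A$ be the set in Theorem 1, and suppose $\mathcal S_r\not\subset A$. Let $m$ be the largest degree of a term of $f$ containing a variable outside $A$. Then $m\ge r$. Let $B$ be the nonempty set of variables outside $A$ that occur in terms of degree $m$.

Let $\Pi$ be the projection onto the orthogonal complement of the polynomials of degree at most $m-2$. If $m=1$, let $\Pi$ be the identity. For $l\notin A\cup B$ we have $\Pi\partial_lf=0$. With $\mathbf C=\operatorname{cov}(\mathbf x\mid\mathbf x_A)$, we also have $C_{jl}=0$ for $l\in A$. Hence
$$\Pi D_{U_{j|A}}f=\sum_{l\in B}C_{jl}\,\Pi\partial_lf.$$

For $l\in B$, choose $\gamma\in\mathcal M_r$ with $|\gamma|=m$ and $\gamma_l\ge1$. Let $\gamma'$ be $\gamma$ with its $l$th entry reduced by one. The operator $\partial^{\gamma'}$ annihilates polynomials of degree at most $m-2$, so
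$$\partial^{\gamma'}\Pi\partial_lf=\partial^\gamma f=\gamma!\,\theta_\gamma.$$
Lemma 1(c) then gives $\|\Pi\partial_lf\|\ge(c_0d)^{-(m-1)/2}a$.

By (A1), $\lambda_{\min}(\mathbf C_{BB})\ge c_0^{-1}$. Therefore
$$\sum_{j\in B}\|D_{U_{j|A}}f\|^2\ge c_0^{-2}\sum_{l\in B}\|\Pi\partial_lf\|^2\ge c|B|a^2.$$
This contradicts Theorem 1(i) when $a\ge C\psi(\delta_n)$ with $C$ large. Thus $\mathcal S_r\subset A\subset T$.

*Parts (ii) and (iii).* By (i), every term of $f$ of degree at least $r$ is a function of $\mathbf x_T$. The conditional expectation of the other terms given $\mathbf x_T$ has degree below $r$. So $f_T$ and $f$ have the same coefficients of degree at least $r$.

Use the coordinates $\mathbf z=\boldsymbol\Sigma_{TT}^{-1/2}\mathbf x_T$. Each orthonormal Hermite product of degree at most $d$ is bounded by a constant on the unit ball. Hence every polynomial $q$ in $\mathbf z$ of degree at most $d$ satisfies
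$$\sup_{|\mathbf z|_2\le1}|q|\le CN^{1/2}\|q\|. \tag{E.1}$$

Let $\bar{\mathbf x}$ be the mean of the second half. With probability at least $1-\alpha/3$, its coordinates satisfy $|\bar{\mathbf z}|_2\le C(k/n)^{1/2}\le1$. For $|\gamma|\ge r$,
$$
\gamma!\,|\widehat\theta_\gamma-\theta_\gamma|\le|\partial^\gamma(\widehat f-f_T)(\bar{\mathbf x})|+|\partial^\gamma f_T(\bar{\mathbf x})-\partial^\gamma f_T(\mathbf 0)|.
$$
The first term is at most $CNn^{-1/2}$, by (E.1), Lemma 1(c) and (D.2).

By Lemma 1, the derivative of $\partial^\gamma f_T$ along any unit direction in $\mathbf z$ has norm at most $C$. The mean value theorem and (E.1) bound the second term by $CN^{1/2}(k/n)^{1/2}\le CNn^{-1/2}$. This proves (ii), and (iii) follows directly. ∎

### Appendix F: Proof of Theorem 4

We construct two laws $P$ and $Q$ for $(X_1,X_2,Y)$, both with independent standard normal $X_1$ and $X_2$. The law $P$ satisfies the model, the law $Q$ can be simulated from light bulb data, and
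$$\operatorname{KL}(P\,\|\,Q)\le C/M_0(a). \tag{F.1}$$
The laws $P_{ij}$ and $Q_{ij}$ place the two covariates at positions $i$ and $j$. The other positions hold independent standard normals. In this appendix, constants may depend on $d$, $\rho$ and $\nu$.

*Step 1: a simulation scheme.* We convert bits into Gaussian variables one coordinate at a time, in the spirit of the rejection kernels of Brennan, Bresler and Huleihel (2018).

Call a function $\Gamma(x,\xi)$, with $x\in\mathbb R$ and $\xi\in\{-1,1\}^q$, *admissible* if:

- $\Gamma\ge-1$;
- $\int\Gamma(x,\xi)\varphi(x)\,dx=0$ for every $\xi$;
- $\Gamma(x,\cdot)$ has mean zero under uniform $\xi$, for every $x$.

To produce one observation, draw a random state that specifies $Y$ and two admissible functions $\Gamma$ and $\Gamma'$. Request $q$ light bulb vectors, and let $\xi^{(l)}$ be the $q$ bits in coordinate $l$. For $l\le p/2$, draw $X_l$ from the density $\varphi(x)\{1+\Gamma(x,\xi^{(l)})\}$. For $l>p/2$, use $\Gamma'$. These draws are conditionally independent.

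Given the state, the covariates outside the hidden pair are independent standard normals, independent of the pair. The pair has density
$$1+E\{\Gamma(x_1,\xi)\Gamma'(x_2,\xi')\} \tag{F.2}$$
relative to $\varphi(x_1)\varphi(x_2)$, where corresponding bits of $\xi$ and $\xi'$ have correlation $\rho$.

*Step 2: cases (V2) and (V3).* Choose bounded functions $\beta_1,\beta_2$ with
$$\int y^l\beta_s(y)\varphi(y)\,dy=I(l=s),\qquad l=0,1,2.$$
Quadratic polynomials restricted to $[-1,1]$ will do. Put $L=a^{-1/4}$ and
$$g_1(x)=xI(|x|\le L),\qquad g_2(x)=(x^2-1)I(|x|\le L)-m_L,$$
where $m_L$ gives $g_2$ mean zero. By the Gaussian tail bound, $|m_L|\le Ca^{2d}$.

Let the state be $Y=y$, drawn from $\mathcal N(0,1)$, and take
$$
\Gamma=a^{1/2}g_1(x)\xi_1+ag_2(x)\xi_2,\qquad\Gamma'=\rho^{-1}\{a^{1/2}g_1(x)\beta_1(y)\xi_1+ag_2(x)\beta_2(y)\xi_2\}.
$$
Both functions are $O(a^{1/4})$, so they are admissible for small $a$. By (F.2), the resulting law $Q$ has independent standard normal covariates. Its conditional density is
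$$
Q(y\mid x)=\varphi(y)\{1+ag_1(x_1)g_1(x_2)\beta_1(y)+a^2g_2(x_1)g_2(x_2)\beta_2(y)\}\ge\varphi(y)/2.
$$

To define $P$, put $\mu_1=ax_1x_2$ and
$$
\mu_2=\begin{cases}a^2(x_1^2-1)(x_2^2-1)+(2ax_1)^{2d}+(2ax_2)^{2d}&\text{for (V2)},\\ \mu_1^2&\text{for (V3)}.\end{cases}
$$
Let $v=1+\mu_2-\mu_1^2$. For (V3) we have $v=1$. For (V2),
$$v=1+a^2+\sum_{l=1}^2\{(2ax_l)^{2d}-a^2x_l^2\}\ge1/2,$$
because $(2t)^{2d}-t^2\ge-1/4$ for all $t$. This $v$ is a polynomial of degree $2d$.

On the square $[-L,L]^2$, set
$$P(y\mid x)=\varphi(y)\{1+\mu_1\beta_1(y)+\mu_2\beta_2(y)\}.$$
This is a density, since $|\mu_1|+|\mu_2|=O(a^{1/2})$ there. Off the square, let $P(\cdot\mid x)$ be $\mathcal N(\mu_1,v)$. The conditional mean is $\mu_1$ and the conditional variance is $v$ everywhere. Also $1/2\le K\le C$.

On the square, the conditional Kullback–Leibler divergence is at most the $\chi^2$ divergence, which is at most
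$$C\{\mu_2-a^2g_2(x_1)g_2(x_2)\}^2.$$
Its expectation over the square is $O(a^{4d})$ for (V2) and $O(a^4)$ for (V3).

Off the square, $Q(y\mid x)\ge\varphi(y)/2$ bounds the conditional divergence by $C(1+\mu_1^2+v)$. By the Cauchy–Schwarz inequality, this contributes $O(e^{-L^2/4})=O(a^{4d})$. So (F.1) holds.

*Step 3: case (V1).* Now put $L=1/a$. We must produce the mean $ax_1x_2$ on this much larger square while keeping the fourth moment bounded. We treat each dyadic scale of $\min(|x_1|,|x_2|)$ separately.

For an integer $s\ge1$, define
$$A_s=\{|x|>2^{s-1}\},\qquad e_s=\int_{A_s}\varphi,\qquad\chi_s=I_{A_s}-e_s.$$
Let $q_s$ be the least integer with $(1+\rho)^{q_s}\ge2^{8s}$. Then $q_s=O(s)$, whereas $e_s$ decays doubly exponentially. So we can fix $s_0\ge4$ such that $2^{q_s}e_s\le1/2$ for all $s>s_0$. Redefine $q_{s_0}=0$, and put $B_s=(1+\rho)^{q_s}$.

Partition the line into $I_{s_0}=\{|x|\le2^{s_0}\}$ and $I_s=\{2^{s-1}<|x|\le2^s\}$ for $s>s_0$. The plane is the disjoint union, over $s\ge s_0$, of the sets
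$$I_s\times\bigcup_{t\ge s}I_t\qquad\text{and}\qquad\bigcup_{t>s}I_t\times I_s.$$
Hence $x_1x_2I\{x\in[-L,L]^2\}$ is a finite sum of terms
$$2^{s+2}L\,g(x_1)h(x_2), \tag{F.3}$$
with at most two terms for each $s$, and with $s=O(\log L)$. Here $g$ and $h$ are odd and bounded by $1/2$. When $s>s_0$, both are supported on $A_s$.

For each term (F.3) we introduce two kinds of state.

(a) With probability $\rho2^{-s}/B_s$, draw a uniform sign $\varsigma$ and set $Y=\varsigma4^{s+1}/\rho^2$. Using bits $\xi_0,\ldots,\xi_{q_s}$, put $J=2^{q_s}I(\xi_1=\cdots=\xi_{q_s}=1)$ and
$$\Gamma=(J-1)\chi_s+J\xi_0g,\qquad\Gamma'=(J-1)\chi_s+\varsigma J\xi_0h.$$
The two centering conditions are immediate. For $s=s_0$ we have $J=1$, so $\Gamma\ge-1/2$. For $s>s_0$, we have $1+\Gamma\ge e_s+J(1/2-e_s)\ge0$ on $A_s$, and $1+\Gamma=1-(J-1)e_s\ge0$ off $A_s$. The same bounds hold for $\Gamma'$, so both functions are admissible.

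Let $J'$ be $J$ evaluated at $\xi'$. Since $EJJ'=B_s$, the density (F.2) is
$$1+(B_s-1)\chi_s(x_1)\chi_s(x_2)+\varsigma\rho B_s\,g(x_1)h(x_2).$$

(b) With probability $2^{-s}$, set $Y=0$, $\Gamma=\xi_0\chi_s$ and $\Gamma'=-(1-1/B_s)\xi_0\chi_s$. The density (F.2) is
$$1-\rho(1-1/B_s)\chi_s(x_1)\chi_s(x_2).$$

These states have total probability at most $8\cdot2^{-s_0}\le1/2$. With the remaining probability, use the null state $Y=\Gamma=\Gamma'=0$. Finally, add an independent standard normal variable to $Y$. Call the resulting law $Q$.

The $\chi_s$ terms of (a) and (b) cancel, and the sign $\varsigma$ averages out. So the covariates are exactly independent standard normals.

The states of kind (a) contribute $2^{s+2}g(x_1)h(x_2)$ to $E_Q(Y\mid x)$, which is $a$ times (F.3). Thus $E_Q(Y\mid x)=ax_1x_2$ on the square. Moreover,
$$E_QY^4\le C+C\sum_{s\ge s_0}2^{-s}2^{8s}/B_s\le C.$$
The null state gives $Q(y\mid x)\ge\varphi(y)/2$.

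Let $P(\cdot\mid x)$ equal $Q(\cdot\mid x)$ on the square and $\mathcal N(ax_1x_2,1)$ off it. Then $E_P(Y\mid x)=ax_1x_2$ everywhere, and $1/2\le K\le C$. Also
$$
\operatorname{KL}(P\,\|\,Q)\le E\big[(\log2+a^2X_1^2X_2^2/2)\,I\{\max(|X_1|,|X_2|)>L\}\big]\le Ce^{-L^2/4}.
$$
This is (F.1).

*Step 4: the reduction.* In every case, one observation from $Q_{ij}$ can be generated in time $O\{p\log(1/a)\}$ without knowing $(i,j)$. Run the given procedure on $n$ such observations. Let $\pi$ be the probability that its output contains the hidden pair.

Under $P_{ij}$ this probability is at least $1/2$. The data processing inequality gives
$$\tfrac12\log(1/\pi)-\log2\le n\operatorname{KL}(P\,\|\,Q)\le\tfrac\nu2\log p,$$
where the last step uses (F.1) with $c$ small. Hence $\pi\ge p^{-\nu}/4$.

Repeat the experiment $\lceil8p^\nu\rceil$ times with fresh data. With probability at least $1-e^{-2}$, some output contains the hidden pair. Each output has at most $p^{1/2}$ variables, so there are $O(p^{1+\nu})$ candidate pairs in all.

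Request $C\log p$ further light bulb vectors, and return the candidate with the largest average product. By Hoeffding's inequality and a union bound, this picks out the hidden pair with probability $1-o(1)$ whenever it is a candidate. The total success probability exceeds $3/4$ for large $p$, and the running time is as stated. ∎
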